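\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\Env}{\boldsymbol E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\title{Short Proofs for Accidental Threefold Dirac Points\\ and Their Wave-Packet Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

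\begin{document}
\maketitle

\begin{abstract}
Ammari, Fu and Li showed that a square lattice of small high-contrast inclusions can be tuned to have a threefold Dirac point at zero quasimomentum, and they computed the cone speed. We give a short proof of their theorem. After the mass of the inclusion is separated from that of the background, the rescaled inverse operator is close in norm to the direct sum of a rank-one projection and a logarithmic potential. This one estimate gives the crossing, its uniqueness, its multiplicity and the spectral gap. The cone speed follows from an exact formula for the flux through one side of the cell. The proof needs a weaker condition on the shape, and it gives relative errors of order $(\log(1/\eta))^{-1/2}$ for inclusions of size $\eta$. We also give short proofs of their wave-packet estimate and of their weak-contrast construction, with the same explicit dependence of the constants on the medium.
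\end{abstract}

\noindent\textbf{Keywords.} Threefold Dirac point, concentrated mass, logarithmic potential, energy flux, quasimode, wave packet.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35P05. Secondary 35B20, 35L05, 47A55.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A square-symmetric crystal can be tuned so that a single periodic mode and a degenerate pair of modes have the same frequency. To show that the three Bloch bands through this point form a cone, one has to locate the crossing, exclude a fourth mode, and prove that a coupling coefficient is not zero. Can the first two tasks be settled by one estimate? Can the coupling be evaluated without resolving the fields around a small inclusion? How much spectral information is needed to follow a wave packet?

The model is the equation
\[
 b(x)\partial_t^2u=\nabla\cdot(A(x)\nabla u),\qquad x\in\R^2,
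\]
with $\mathbb Z^2$-periodic stiffness $A$ and density $b$. The period cell is $Y=(-1/2,1/2)^2$, the Brillouin zone is $Y^*=[-\pi,\pi)^2$, and $\Gamma$ is its center.

Huang et al.\ found accidental triple crossings at $\Gamma$ in photonic crystals \cite{Huang}, and Sakoda identified the mode symmetries that produce a cone \cite{Sakoda}. Ammari, Fu and Li \cite{AFL} recently proved three theorems on this configuration: a wave-packet estimate (their Theorem~4.1), a construction at weak contrast (Theorem~5.2), and a construction for a dilute high-contrast inclusion (Theorem~6.6). The last has the longest proof, and it is our main subject. We know of no other proof of it. The argument in \cite{AFL} treats the single mode by capacity estimates and the pair by a compactness argument. A further compactness argument in each symmetry sector excludes other modes. The coupling is obtained by comparing a convolution of two Helmholtz kernels with the biharmonic Green function.

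Small heavy inclusions have been studied as concentrated masses since the work of Sanchez-Palencia \cite{SP}; see the review of Lobo and P\'erez \cite{LP} and, for planar Neumann problems, Nazarov \cite{Nazarov}. Holzmann and Lotoreichik related lattices of thin rods to point interactions \cite{HL}. For one planar resonator, Ammari and Li split the logarithmic potential into its constant and mean-zero parts \cite{AL}. Huang, Li and Liu expanded the quasiperiodic Green function on small inclusions in a honeycomb lattice \cite{HLL}. They work away from $\Gamma$, with an integral equation that is nonlinear in the eigenvalue. We use the same elementary expansion of the kernel.

Our proof of the dilute theorem has two ingredients. The first is to record a function twice, once on the cell and once on the reference inclusion $B$. The eigenvalue problem at $\Gamma$ becomes a linear problem of Birman--Schwinger type on the fixed space $L^2(Y)\oplus L^2(B)$. Its kernel has one large term, of rank one. Projecting out the zero mode turns this term into the projection onto the constants of $L^2(Y)$, which represents the single mode. What remains is the logarithmic potential on $B$, whose top eigenspace represents the pair. The error is small in operator norm, so all other eigenvalues are controlled at once.

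The second ingredient is that the Wronskian of two modes with the same eigenvalue is divergence free. The coupling is therefore a flux through one side of the cell. On that side the single mode is almost constant, and Green's formula gives the remaining integral exactly. The relation between flux and group velocity is classical; see Fliss and Joly \cite{FJ} or Qiu and Zhang \cite[\S6]{QZ}.

We also reprove the other two theorems. Dirac dynamics was justified for honeycomb media by Fefferman and Weinstein \cite{FW}, and Dorodnyi proved error estimates for Schr\"odinger equations at an arbitrary point of the dispersion relation \cite{Dorodnyi}. We use the usual first corrector of finite-frequency homogenization, as in Guzina, Meng and Oudghiri-Idrissi \cite{GMO}, and observe that it gives a quasimode for the square root of the Bloch operator. This yields both the cone and the wave-packet estimate, with no expansion in perturbed Bloch modes. At weak contrast we apply the implicit function theorem in the space of all symmetric coefficients, so that the uniformity of the constants is automatic.

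No result of \cite{AFL} is assumed. We do retain its notation and several of its short steps: the bounds on the Bloch forms, the parity and moment calculations, the positivity arguments for odd modes, and the differentiation with respect to the contrast.

Section~\ref{sec:symmetry} collects standard facts. Sections~\ref{sec:cone} and~\ref{sec:dynamics} treat the cone and the wave packets. Section~\ref{sec:weak} contains the weak-contrast construction. The main result is Theorem~\ref{thm:dilute} in Section~\ref{sec:dilute}, whose proof is independent of Sections~\ref{sec:dynamics} and~\ref{sec:weak}.

\section{Bloch operators and symmetry sectors}\label{sec:symmetry}

\subsection{Periodic coefficients}

Let $A$ be real, symmetric, bounded and uniformly elliptic. Let $b>0$ almost everywhere, with $b\in L^p(Y)$ for some $p>1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2_b(Y)=L^2(Y,b\,dx)$. The periodic Sobolev space $H^1_\#(Y)$ embeds densely and compactly in $L^2_b(Y)$. For $\alpha\in Y^*$ the form
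\[
 a_\alpha(u,v)=\int_YA(\nabla+\ii\alpha)u\cdot\overline{(\nabla+\ii\alpha)v}\,dx,\qquad u,v\in H^1_\#(Y),
\]
is closed by the Poincar\'e inequality. It defines a nonnegative self-adjoint operator $L(\alpha)$ with compact resolvent, and $\sqrt{L(\alpha)}$ has domain $H^1_\#(Y)$ \cite[Ch.~VI]{Kato}. The eigenvalues $\lambda_1(\alpha)\le\lambda_2(\alpha)\le\cdots$ are continuous in $\alpha$. Let $L=-b^{-1}\nabla\cdot A\nabla$ be the corresponding operator on $L^2_b(\R^2)$. By Floquet--Bloch theory \cite{Kuchment}, the map
\begin{equation}\label{eq:floquet}
 v\longmapsto\frac1{2\pi}\int_{Y^*}\ee^{\ii\alpha\cdot x}v(x,\alpha)\,d\alpha,
\end{equation}
with $v$ extended periodically in $x$, is unitary from $L^2(Y^*;L^2_b(Y))$ onto $L^2_b(\R^2)$. It carries the direct integral of the operators $L(\alpha)$ to $L$.

\subsection{Square symmetry and simple eigenvalues}

Let $D_4$ be the symmetry group of the square, and put $\tilde u(x_1,x_2)=u(x_2,x_1)$. A function that is even in both variables has \emph{type} $A_1$ if $\tilde u=u$ and type $B_1$ if $\tilde u=-u$. Thus type $A_1$ means $D_4$-invariant. A function has type $E_1$ if it is odd in $x_1$ and even in $x_2$, and type $E_2$ if $\tilde u$ has type $E_1$. The functions of one type form a \emph{sector}.

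We call the medium \emph{symmetric} if $A=c(x)I_2$ and the functions $c,b$ are $D_4$-invariant, bounded and bounded away from zero. Each sector then reduces $L(0)$. An eigenfunction $u$ of type $E_1$ has the partner $\tilde u$, of type $E_2$, with the same eigenvalue.

\begin{lemma}\label{lem:simple}
In a symmetric medium, let $\lambda$ be an eigenvalue of $L(0)$ that is simple in one sector, with real normalized eigenfunction $u$. Replace $(c,b)$ by $(c+\sigma,b+\beta)$, where $\sigma,\beta$ are real and $D_4$-invariant. Then $(\lambda,u)\in\R\times H^1_\#(Y)$ continues to a normalized eigenpair of the same type, real analytic in $(\sigma,\beta)$ near the origin of $L^\infty\times L^\infty$. The derivative of the eigenvalue at the origin is
\begin{equation}\label{eq:FH}
 (\sigma,\beta)\longmapsto\int_Y\sigma|\nabla u|^2\,dx-\lambda\int_Y\beta u^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
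Let $\mathcal V$ be the sector in $H^1_\#(Y;\R)$. The eigenvalue equation and the normalization form a polynomial equation with values in $\mathcal V'\times\R$. Its derivative in $(\lambda,u)$ is
\[
 (\mu,v)\longmapsto\bigl(-\nabla\cdot c\nabla v-\lambda bv-\mu bu,\ 2\langle u,v\rangle\bigr).
\]
This is an isomorphism by simplicity and the Fredholm alternative, so the analytic implicit function theorem \cite[Ch.~4]{BT} applies. Differentiating the equation and testing with $u$ gives \eqref{eq:FH}.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $\cK,\cK_0$ be compact nonnegative self-adjoint operators on a real Hilbert space, with $\|\cK-\cK_0\|\le\varepsilon$. Their $j$th largest eigenvalues differ by at most $\varepsilon$. If the first eigenvalue of $\cK_0$ exceeds the second by $g>2\varepsilon$, then the first eigenvalue of $\cK$ is simple, and the two unit eigenvectors agree, up to sign, within $4\varepsilon/g$.
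\end{lemma}

\begin{proof}
The assertions on eigenvalues follow from the min--max principle. The first unit eigenvector $\psi$ of $\cK$ satisfies $\|(\cK_0-\|\cK_0\|)\psi\|\le2\varepsilon$. Its component orthogonal to the first eigenvector of $\cK_0$ therefore has norm at most $2\varepsilon/g$.
\end{proof}

\section{\texorpdfstring{Quasimodes and threefold Dirac points at $\Gamma$}{Quasimodes and threefold Dirac points at Gamma}}\label{sec:cone}

\begin{assumption}\label{ass:triple}
The operator $L(0)$ has an eigenvalue $\lambda_*=\omega_*^2$, with $\omega_*>0$, whose multiplicity is three.
\end{assumption}

Let $f_0,f_1,f_2$ be a real orthonormal basis of the eigenspace, and put $Fz=\sum_kz_kf_k$ for $z\in\mathbb C^3$. The coupling matrices, their Gram matrix and the Dirac symbol are
\[
 (C_j)_{kl}=\int_Y(f_kA\nabla f_l-f_lA\nabla f_k)_j\,dx,\qquad
 G_{ij}=\tfrac12\operatorname{tr}(C_i^\top C_j),\qquad
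 \mathsf D(\alpha)=-\frac{\ii}{2\omega_*}(\alpha_1C_1+\alpha_2C_2).
\]
The matrices $C_j$ are real and skew-symmetric. Hence $\mathsf D(\alpha)$ is Hermitian, with eigenvalues $0$ and $\pm\sqrt{\alpha^\top G\alpha}/(2\omega_*)$. Let $\Delta_*$ be the distance from $\lambda_*$ to the rest of the spectrum of $L(0)$. As in \cite{AFL}, set
\[
 d=\min\Bigl\{1,\frac{\Delta_*}{\lambda_*}\Bigr\},\qquad
 s^2=\sup_{0\ne v\in H^1_\#(Y)}\frac{\int_Y\lambda_{\max}(A)|v|^2\,dx}{\lambda_*^{-1}a_0(v,v)+\|v\|^2}.
\]
The letter $C$ without a subscript denotes an absolute constant.

\begin{lemma}\label{lem:quasimode}
Under Assumption~\ref{ass:triple}, suppose that $h:=s|\alpha|/\omega_*\le d/4$. If $\mathsf D(\alpha)z=\nu z$ and $|z|=1$, there is $w\in H^1_\#(Y)$ such that
\[
 \|w-Fz\|\le C\frac hd,\qquad
 \bigl\|\bigl(\sqrt{L(\alpha)}-\omega_*-\nu\bigr)w\bigr\|\le C\frac{\omega_*h^2}d.
\]
\end{lemma}

\begin{proof}
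Dividing $A$ by $\lambda_*$ divides $\sqrt{L(\alpha)}$, $\mathsf D$ and $s$ by $\omega_*$ and leaves $h$ and $d$ unchanged. We may thus assume $\omega_*=1$. Put $\|v\|_\cE^2=a_0(v,v)+\|v\|^2$ and write $a_\alpha=a_0+a^{(1)}+a^{(2)}$, where
\[
 a^{(1)}(u,v)=\ii\int_Y(uA\nabla\bar v-\bar vA\nabla u)\cdot\alpha\,dx,\qquad
 a^{(2)}(u,v)=\int_Y(\alpha^\top A\alpha)u\bar v\,dx.
\]
By the Cauchy--Schwarz inequality and the definition of $s$, these forms have norms at most $2h$ and $h^2$ with respect to $\|\cdot\|_\cE$.

\textit{Step 1: the corrector.} Let $f=Fz$. By the definition of $\mathsf D$, the functional $\Phi(v)=2\nu\langle f,v\rangle-a^{(1)}(f,v)$ vanishes on $\operatorname{Ran}F$. Since $\|f\|_\cE^2=2$, taking $v=f$ gives $|\nu|\le2h$. Hence $|\Phi(v)|\le Ch\|v\|_\cE$. In an $\cE$-orthonormal eigenbasis of $L(0)$, the form $a_0-\langle\cdot,\cdot\rangle$ is diagonal with entries $(\lambda_n(0)-1)/(\lambda_n(0)+1)$. Outside $\operatorname{Ran}F$ these have modulus at least $d/3$. So there is $g$ with
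\[
 a_0(g,v)-\langle g,v\rangle=\Phi(v)\quad\text{for all }v\in H^1_\#(Y),\qquad \|g\|_\cE\le Ch/d.
\]

\textit{Step 2: the residual.} Put $w=f+g$, $\mu=1+\nu$ and $\Omega=\sqrt{L(\alpha)}$. For every $v\in H^1_\#(Y)$,
\begin{align*}
 \langle(\Omega-\mu)w,(\Omega+\mu)v\rangle&=a_\alpha(w,v)-\mu^2\langle w,v\rangle\\
 &=a^{(1)}(g,v)-2\nu\langle g,v\rangle+a^{(2)}(w,v)-\nu^2\langle w,v\rangle.
\end{align*}
The last line has modulus at most $C(h^2/d)\|v\|_\cE$. Since $\mu\ge1/2$, the operator $\Omega+\mu$ maps $H^1_\#(Y)$ onto $L^2_b(Y)$, and
\[
 \|(\Omega+\mu)v\|^2\ge\tfrac14\bigl(a_\alpha(v,v)+\|v\|^2\bigr)\ge\tfrac14(1-2h)\|v\|_\cE^2\ge\tfrac18\|v\|_\cE^2.
\]
Therefore $\|(\Omega-\mu)w\|\le Ch^2/d$.
\end{proof}

\begin{proposition}\label{prop:cone}
If Assumption~\ref{ass:triple} holds and $G>0$, the three bands through $\lambda_*$ satisfy
\[
 \lambda_\pm(\alpha)=\lambda_*\pm\sqrt{\alpha^\top G\alpha}+O(|\alpha|^2),\qquad
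 \lambda_c(\alpha)=\lambda_*+O(|\alpha|^2).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quasimode}, $\sqrt{L(\alpha)}$ has an eigenvalue within $O(|\alpha|^2)$ of each of the three numbers $\omega_*+\nu$. These numbers are separated by at least a positive multiple of $|\alpha|$, so the three eigenvalues are distinct for small $\alpha\ne0$. By continuity there are no others near $\omega_*$. Squaring gives the result.
\end{proof}

\begin{lemma}\label{lem:coupling}
In a symmetric medium, suppose that $f_1$ has type $E_1$. Suppose also that $f_0$ has type $A_1$ and $f_2=\tilde f_1$, or that $f_0$ has type $B_1$ and $f_2=-\tilde f_1$. Then
\begin{equation}\label{eq:normal}
 C_1=\gamma\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix},\qquad
 C_2=\gamma\begin{pmatrix}0&0&1\\0&0&0\\-1&0&0\end{pmatrix},\qquad G=\gamma^2I_2,
\end{equation}
where $\gamma=\int_Yc\,(f_0\partial_1f_1-f_1\partial_1f_0)\,dx$.
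\end{lemma}

\begin{proof}
The integrands of $(C_1)_{02}$, $(C_1)_{12}$, $(C_2)_{01}$ and $(C_2)_{12}$ are odd in one variable. Exchanging $x_1$ and $x_2$ gives $(C_2)_{02}=(C_1)_{01}$.
\end{proof}

\section{Effective dynamics near a triple eigenvalue}\label{sec:dynamics}

No symmetry is assumed in this section. We use the unitary Fourier transform and the seminorms $\|f\|_{\dot H^k}=\||\xi|^k\widehat f\|_{L^2}$. For an initial profile $\Env_0:\R^2\to\mathbb C^3$, define the envelope, the wave packet and the error by
\begin{gather*}
 \widehat{\Env}(\xi,T)=\ee^{-\ii T\mathsf D(\xi)}\widehat{\Env_0}(\xi),\qquad
 \mathrm{WP}_\delta(x,t)=\delta\sum_{k=0}^2f_k(x)E^{(k)}(\delta x,\delta t),\\
 e_\delta(t)=\ee^{-\ii t\sqrt L}\,\mathrm{WP}_\delta(\cdot,0)-\ee^{-\ii t\omega_*}\mathrm{WP}_\delta(\cdot,t).
\end{gather*}

\begin{theorem}\label{thm:dynamics}
Under Assumption~\ref{ass:triple}, for all $N\ge2$, $\Env_0\in H^N(\R^2;\mathbb C^3)$, $\delta>0$ and $t\ge0$,
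\begin{equation}\label{eq:dynamics}
 \|e_\delta(t)\|_{L^2_b(\R^2)}\le C\frac{s\delta}{\omega_*d}\|\Env_0\|_{\dot H^1}
 +C\frac{s^2\delta^2t}{\omega_*d}\|\Env_0\|_{\dot H^2}+C\delta^N\|\Env_0\|_{\dot H^N}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~4.1]{AFL}, where the last coefficient is $C_N(\delta/r)^N$ with a radius $r\le1$.

\begin{proof}
The function $\delta\Env(\delta x,\delta t)$ is again an envelope, and its $\dot H^k$ seminorm is $\delta^k\|\Env_0\|_{\dot H^k}$. We may therefore take $\delta=1$. By linearity, it suffices to treat the following two cases.

\textit{Case 1: $\widehat{\Env_0}$ is supported in $|\xi|\le1$.} We claim that, as operators from $\mathbb C^3$ to $L^2_b(Y)$,
\begin{equation}\label{eq:fiber}
 \bigl\|\ee^{-\ii t\sqrt{L(\alpha)}}F-F\ee^{-\ii t(\omega_*+\mathsf D(\alpha))}\bigr\|
 \le C\,\frac{s|\alpha|+s^2|\alpha|^2t}{\omega_*d},\qquad\alpha\in Y^*.
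\end{equation}
If $s|\alpha|/\omega_*>d/4$, this holds because the left side is at most $2$. Otherwise it suffices to test on three orthonormal eigenvectors $z$ of $\mathsf D(\alpha)$. With $\nu$ and $w$ as in Lemma~\ref{lem:quasimode}, the spectral theorem gives
\[
 \bigl\|\bigl(\ee^{-\ii t\sqrt{L(\alpha)}}-\ee^{-\ii t(\omega_*+\nu)}\bigr)Fz\bigr\|
 \le2\|w-Fz\|+t\bigl\|\bigl(\sqrt{L(\alpha)}-\omega_*-\nu\bigr)w\bigr\|,
\]
and \eqref{eq:fiber} follows. The unit disk lies in $Y^*$, so Fourier inversion shows that $\mathrm{WP}_1(\cdot,t)$ is the image of $F\widehat\Env(\alpha,t)$ under \eqref{eq:floquet}. Apply \eqref{eq:fiber} to $\widehat{\Env_0}(\alpha)$ and take the $L^2$ norm in $\alpha$. This bounds the error by the first two terms of \eqref{eq:dynamics}.

\textit{Case 2: $\widehat{\Env_0}$ is supported in $|\xi|\ge1$.} The Sobolev inequality on each cell gives
\[
 \|\mathrm{WP}_1(\cdot,t)\|_{L^2_b(\R^2)}^2\le3\sum_{n\in\mathbb Z^2}\sup_{Y+n}|\Env(\cdot,t)|^2
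 \le C\|\Env(\cdot,t)\|_{H^2}^2\le C\|\Env_0\|_{\dot H^N}^2.
\]
Since $\ee^{-\ii t\sqrt L}$ is unitary, the error is bounded by the last term of \eqref{eq:dynamics}.
\end{proof}

\section{The weak-contrast model}\label{sec:weak}

Let $a>0$, and let $\sigma_1,\sigma_2,\beta_1,\beta_2$ be real, bounded, periodic and $D_4$-invariant. For small $p\in\R^2$ set
\[
 A=a(1+p_1\sigma_1+p_2\sigma_2)I_2,\qquad b=1+p_1\beta_1+p_2\beta_2,\qquad
 \epsilon(p)=\sum_j|p_j|\bigl(\|\sigma_j\|_\infty+\|\beta_j\|_\infty\bigr).
\]
At $p=0$ the eigenvalues of $L(0)$ begin with $0$, then $\lambda_0=4\pi^2a$ four times, then $2\lambda_0$. The eigenspace of $\lambda_0$ has the orthonormal basis
\[
 \phi_A=\cos2\pi x_1+\cos2\pi x_2,\qquad\phi_B=\cos2\pi x_1-\cos2\pi x_2,\qquad
 \phi_E=\sqrt2\sin2\pi x_1,\qquad\tilde\phi_E,
\]
of types $A_1,B_1,E_1,E_2$. Lemma~\ref{lem:simple} continues the first three to eigenpairs $(\lambda_M,u_M)$, $M\in\{A,B,E\}$. Define
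\begin{gather*}
 \mathscr U_j=\int_Y(\beta_j+\sigma_j)\cos4\pi x_1\,dx,\qquad
 \mathscr Z_j=2\int_Y\beta_j\cos2\pi x_1\cos2\pi x_2\,dx,\\
 n^A_j=2\mathscr U_j+\mathscr Z_j,\qquad n^B_j=2\mathscr U_j-\mathscr Z_j,\qquad
 \mathfrak d=\mathscr U_1\mathscr Z_2-\mathscr U_2\mathscr Z_1,\qquad \mathcal M_\infty=\epsilon(1,1).
\end{gather*}
The following is \cite[Theorem~5.2]{AFL}.

\begin{theorem}\label{thm:weak}
Suppose that $\eta_{\rm m}:=\min\{|\mathfrak d|,|n_2^A|,|n_2^B|\}>0$. Let $\iota\in\{A,B\}$ and $\mathfrak g_\iota=4|\mathfrak d|/|n_2^\iota|$. There are $p_0,K>0$, depending only on $\mathcal M_\infty$ and $\eta_{\rm m}$, and a real analytic function $p_2^\iota$ on $(-p_0,p_0)$, independent of $a$, with
\[
 p_2^\iota(0)=0,\qquad(p_2^\iota)'(0)=-n_1^\iota/n_2^\iota,
\]
such that the following hold at $p=(p_1,p_2^\iota(p_1))$ for $0<|p_1|<p_0$.
\begin{itemize}
\item[(a)] $\lambda_*:=\lambda_\iota=\lambda_E$ has multiplicity three, and $|\lambda_*-\lambda_0|\le Ca\epsilon(p)$.
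\item[(b)] In a real orthonormal eigenbasis, \eqref{eq:normal} holds with $\gamma>0$ and $|\gamma-2\sqrt2\pi a|\le Ca\epsilon(p)$.
\item[(c)] The gap satisfies $\bigl|\Delta_*/(\lambda_0\mathfrak g_\iota|p_1|)-1\bigr|\le K|p_1|\le1/2$.
\end{itemize}
\end{theorem}

\begin{proof}
Dividing the equation by $a$, we may take $a=1$.

\textit{Step 1: uniform branches.} By Lemma~\ref{lem:simple} at $c=b=1$, the pairs $(\lambda_M,u_M)$ are analytic, with bounded first and second derivatives, on a small ball in the space of all invariant perturbations $(\sigma,\beta)$. The radius and the bounds are absolute, since the profiles $\sigma_j,\beta_j$ have not yet entered. By the min--max principle we may shrink the ball so that $\lambda_A,\lambda_B,\lambda_E,\lambda_E$ are the only eigenvalues within $\lambda_0/2$ of $\lambda_0$, and all four are within $\lambda_0/8$ of it. The quantity
\[
 \gamma=\int_Y(1+\sigma)(u_\iota\partial_1u_E-u_E\partial_1u_\iota)\,dx
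\]
is Lipschitz on the ball and equals $2\int_Y\phi_\iota\partial_1\phi_E\,dx=2\sqrt2\pi$ at its center. We may assume that it is positive throughout.

\textit{Step 2: tuning.} Now take $(\sigma,\beta)=\sum_jp_j(\sigma_j,\beta_j)$, whose norm is at most $\epsilon(p)\le\mathcal M_\infty|p|$. In this step all bounds and radii depend only on $\mathcal M_\infty$ and $\eta_{\rm m}$. The functions $h_\iota(p)=(\lambda_\iota-\lambda_E)/\lambda_0$ vanish at zero and are bounded in $C^2$ near it. Inserting $\phi_\iota$ and $\phi_E$ in \eqref{eq:FH} gives
\[
 \partial_jh_\iota(0)=-n_j^\iota,\qquad\det\frac{\partial(h_A,h_B)}{\partial(p_1,p_2)}(0)=-4\mathfrak d.
\]
Hence $|\partial_2h_\iota|\ge\eta_{\rm m}/2$ on a square $[-r,r]^2$, and $h_\iota(p_1,\pm r)$ have opposite signs for $|p_1|$ below some $p_0$. The zero $p_2^\iota(p_1)$ between them is unique and analytic. Implicit differentiation gives its slope at zero and bounds its first two derivatives.

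Let $\iota'$ be the other label, and put $k(p_1)=h_{\iota'}(p_1,p_2^\iota(p_1))$. Then $k(0)=0$, $k''$ is bounded, and
\[
 |k'(0)|=4|\mathfrak d|/|n_2^\iota|=\mathfrak g_\iota\ge\eta_{\rm m}/\mathcal M_\infty.
\]
Taylor's formula gives $\bigl||k(p_1)|/(\mathfrak g_\iota|p_1|)-1\bigr|\le K|p_1|$. Decrease $p_0$ so that $Kp_0\le1/2$. Then $k(p_1)\ne0$ for $p_1\ne0$. By Step~1 the multiplicity is three and $\Delta_*=\lambda_0|k(p_1)|$, which proves (c). Lemma~\ref{lem:coupling} and the Lipschitz bounds of Step~1 complete (a) and (b).
\end{proof}

\begin{remark}
On these curves $s\le C\sqrt a$, $\omega_*\asymp\sqrt a$ and $d\asymp\mathfrak g_\iota|p_1|$. The first two coefficients in \eqref{eq:dynamics} are thus at most $C\delta/(\mathfrak g_\iota|p_1|)$ and $C\sqrt a\,\delta^2t/(\mathfrak g_\iota|p_1|)$. This gives \cite[Theorem~5.4]{AFL}.
\end{remark}

\section{The dilute high-contrast crystal}\label{sec:dilute}

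Let $B\subset\R^2$ be a nonempty, bounded, open, $D_4$-invariant set. For small $\eta>0$ and for $\tau>1$ put
\[
 A=I_2,\qquad b=1+(\tau-1)\mathbf 1_{\eta B}\ \text{ on }Y,\qquad\ell_\eta=\log(1/\eta).
\]
All function spaces in this section are real. Let $\lambda_A$ and $\lambda_E$ be the smallest positive eigenvalues of $L(0)$ in the sectors $A_1$ and $E_1$.

By the Poincar\'e inequality on disks containing $B$, the space
\[
 \mathcal D=\Bigl\{U\in H^1_{\rm loc}(\R^2):\nabla U\in L^2(\R^2),\ \int_BU\,dy=0\Bigr\}
\]
is a Hilbert space with norm $\|\nabla U\|_{L^2}$, and the restriction $T:\mathcal D\to L^2(B)$ is bounded. Let $\Lambda_A$ and $\Lambda_E$ be the infima of
\begin{equation}\label{eq:quotient}
 \int_{\R^2}|\nabla U|^2\,dy\Big/\int_BU^2\,dy
\end{equation}
over the sectors $A_1$ and $E_1$ of $\mathcal D$.

\begin{assumption}\label{ass:gap}
The shape $B$ and the number $\rho\in(0,1)$ satisfy $(1+\rho)\Lambda_E<\Lambda_A$.
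\end{assumption}

The constant $\Lambda_E$ is that of \cite{AFL}. The hypothesis there is $(1+\rho)\Lambda_E<\mu_A^{\rm N}(B)$, where $\mu_A^{\rm N}(B)$ is the first positive invariant Neumann eigenvalue of $B$. Dropping the energy outside $B$ in \eqref{eq:quotient} gives $\mu_A^{\rm N}(B)\le\Lambda_A$, so that hypothesis implies ours. The contrast ranges over
\[
 I_\eta=[(1-\rho)\tau_0,(1+\rho)\tau_0],\qquad\tau_0=\frac{\Lambda_E\ell_\eta}{2\pi\eta^2}.
\]
We abbreviate
\[
 \kappa=\frac{\ell_\eta}{2\pi},\qquad m=(\tau-1)\eta^2,\qquad\theta=\frac m\kappa,\qquad\varepsilon=\ell_\eta^{-1/2}.
\]
For small $\eta$ and $\tau\in I_\eta$ we have $\frac12(1-\rho)\Lambda_E\le\theta\le(1+\rho)\Lambda_E$. The constants in $O(\cdot)$ depend only on $B$ and $\rho$.

\subsection{The logarithmic potential on the reference shape}

Let $\Pi$ be the orthogonal projection of $L^2(B)$ onto the functions of mean zero. Define compact self-adjoint operators on $L^2(B)$ by
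\[
 \cL g(y)=-\frac1{2\pi}\int_B\log|y-z|\,g(z)\,dz,\qquad\cN=\Pi\cL\Pi.
\]

\begin{lemma}\label{lem:shape}
\emph{(a)} The operator $\cN$ is nonnegative. Its norms on the sectors $A_1$ and $E_1$ are $1/\Lambda_A$ and $1/\Lambda_E$.

\emph{(b)} Suppose that $\Lambda_E<\Lambda_A$. Then \eqref{eq:quotient} has a unique minimizer $U_1$ of type $E_1$ with $\int_BU_1^2=1$ and $y_1U_1\ge0$ on $B$. The largest eigenvalue of $\cN$ is $1/\Lambda_E$, and its eigenspace is spanned by the restrictions of $U_1$ and $\tilde U_1$.
\end{lemma}

\begin{proof}
(a) Regard the potential $\cL\Pi g$ as a function on $\R^2$. It is locally $H^2$, and its gradient is $O(|y|^{-2})$ at infinity because $\Pi g$ has mean zero. Both $\cL\Pi g$ and $T^*g$ solve $-\Delta U=\mathbf 1_B\Pi g$. Their difference is harmonic with square-integrable gradient, so it is constant. Hence $\cN=TT^*$. Since $T$ commutes with $D_4$, the norm of $\cN$ on a sector is the squared norm of $T$ on that sector.

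(b) Let $\cW$ be the eigenspace of the largest eigenvalue of $\cN$. It is $D_4$-invariant. Let $Q\in D_4$ be a reflection, and let $B_+$ be the part of $B$ on one side of its axis. If $g\circ Q=-g$, then
\[
 \int_Bg\,\cN g\,dy=\frac1\pi\int_{B_+}\int_{B_+}\log\frac{|y-Qz|}{|y-z|}\,g(y)g(z)\,dy\,dz,
\]
and the kernel is strictly positive. If $g$ takes both signs on $B_+$, the $Q$-odd extension of $|g|$ from $B_+$ has the same norm and a larger quadratic form. Therefore
\begin{equation}\label{eq:sign}
 \text{every $Q$-odd element of $\cW$ has one sign on $B_+$, and is zero if its integral over $B_+$ is zero.}
\end{equation}

Suppose that $g\in\cW$ is even, that is, $g(-y)=g(y)$. Then $g-g\circ Q$ is even and $Q$-odd, so its integral over $B_+$ vanishes. By \eqref{eq:sign}, $g=g\circ Q$ for every reflection, so $g$ has type $A_1$. Since $\|\cN\|\ge1/\Lambda_E>1/\Lambda_A$, part (a) gives $g=0$.

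Thus $\cW$ consists of odd functions, and it is the sum of its parts of types $E_1$ and $E_2$. These parts are exchanged by $g\mapsto\tilde g$, and each has dimension at most one by \eqref{eq:sign}. So each has dimension one, and $\|\cN\|=1/\Lambda_E$. Finally, the minimizers of \eqref{eq:quotient} of type $E_1$ are the top eigenvectors of $T^*T$ in that sector, and $T$ maps them bijectively to those of $TT^*$. The sign property of $U_1$ is \eqref{eq:sign}.
\end{proof}

In particular, the dipole moment
\[
 d_B=\frac{\Lambda_E}{2\pi}\int_By_1U_1\,dy
\]
is positive.

\subsection{The norm limit of the inverse operator}

Let $\mathcal H=L^2(Y)\oplus L^2(B)$, and define
\[
 Ju=\bigl(u,\sqrt m\,u(\eta\,\cdot)\bigr),\qquad\mathbf e=(1,0),\qquad\mathbf e'=(0,\sqrt m).
\]
Then $J:L^2_b(Y)\to\mathcal H$ is an isometry and $J1=\mathbf e+\mathbf e'$. Let $P$ be the orthogonal projection onto $(J1)^\perp$. Let $V_0$ be the space of functions in $H^1_\#(Y)$ with $\int_Yv\,dx=0$, normed by $\|\nabla v\|_{L^2}$, and let $J_0:V_0\to\mathcal H$ be the restriction of $J$. The operator
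\[
 \cK=\kappa^{-1}PJ_0J_0^*P
\]
is compact and nonnegative. All these maps commute with the action of $D_4$. We write $\mathbf e\otimes\mathbf e$ for the map $\psi\mapsto\langle\psi,\mathbf e\rangle_{\mathcal H}\,\mathbf e$.

\begin{lemma}\label{lem:limit}
For each $\lambda>0$, the map $J$ is a bijection from $\ker(L(0)-\lambda)$ onto $\ker(\cK-(\kappa\lambda)^{-1})$. Uniformly for $\tau\in I_\eta$, in operator norm,
\begin{equation}\label{eq:limit}
 \cK=\mathbf e\otimes\mathbf e+(0\oplus\theta\cN)+O(\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
Put $S=PJ_0$. For $v\in V_0$ we have $Sv=Ju$, where $u=v-\int_Ybv/\int_Yb$. The equation $v=\lambda S^*Sv$ says that $\int_Y\nabla u\cdot\nabla\varphi=\lambda\int_Ybu\varphi$ for all $\varphi\in V_0$. This identity also holds for $\varphi=1$, so it says that $L(0)u=\lambda u$. Every eigenfunction with $\lambda>0$ has $\int_Ybu=0$ and arises in this way. The first assertion follows, because $S$ maps each eigenspace of $S^*S$ with nonzero eigenvalue bijectively to that of $SS^*=\kappa\cK$.

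Let $\cG\in L^2(Y)$ be the periodic Green function, with $-\Delta\cG=\delta_0-1$ and mean zero. Then
\[
 J_0^*(f,g)(x)=\int_Y\cG(x-x')f(x')\,dx'+\sqrt m\int_B\cG(x-\eta y')g(y')\,dy',
\]
so $J_0J_0^*$ has the matrix kernel
\[
 \begin{pmatrix}\cG(x-x')&\sqrt m\,\cG(x-\eta y')\\ \sqrt m\,\cG(\eta y-x')&m\,\cG(\eta(y-y'))\end{pmatrix},
 \qquad x,x'\in Y,\quad y,y'\in B.
\]
Three of the entries have Hilbert--Schmidt norm $O(\sqrt\kappa)$. For the last, the function $\cG(x)+\frac1{2\pi}\log|x|$ is smooth near the origin, where its Laplacian is constant. If $c_0$ is its value there, then
\[
 \cG(\eta(y-y'))=\kappa+c_0-\frac1{2\pi}\log|y-y'|+O(\eta).
\]
Consequently,
\begin{equation}\label{eq:unprojected}
 \kappa^{-1}J_0J_0^*=(1+c_0/\kappa)\,\mathbf e'\otimes\mathbf e'+(0\oplus\theta\cL)+O(\varepsilon).
\end{equation}
The unit vector along $J1$ is $(0,|B|^{-1/2})+O(\varepsilon)$, so $P=(I\oplus\Pi)+O(\varepsilon)$. The vector $\mathbf e'$ is large, but the exact relation $P(\mathbf e+\mathbf e')=0$ gives
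\[
 P\mathbf e'=-P\mathbf e=-\mathbf e+O(\varepsilon).
\]
Multiplying \eqref{eq:unprojected} by $P$ on both sides proves \eqref{eq:limit}.
\end{proof}

\subsection{The coupling as a flux}

Let $\Sigma=\{1/2\}\times[-1/2,1/2]$ be the right side of the cell. An eigenfunction of $L(0)$ lies in $H^2_\#(Y)$, so it is bounded and has bounded Laplacian. It is therefore $C^1$ on the torus \cite[Ch.~9]{GT}. If it has type $E_1$, oddness and periodicity force it to vanish for $x_1\in\{0,\pm1/2\}$.

\begin{lemma}\label{lem:flux}
Let $u,v$ be eigenfunctions of $L(0)$ with the same eigenvalue $\omega^2$, where $0<\omega<2\pi$. Suppose that $v$ has type $E_1$ and $x_1v\ge0$ on $Y$. Then there is $x_*\in\Sigma$ such that
\begin{equation}\label{eq:flux}
 \int_Y(v\partial_1u-u\partial_1v)\,dx=u(x_*)\,\frac{\omega^2m}{2\sin(\omega/2)}\int_Bv(\eta y)\sin(\omega\eta y_1)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
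The periodic field $v\nabla u-u\nabla v$ is divergence free. Its flux through a vertical section of the cell is thus independent of the section, and the left side of \eqref{eq:flux} is the average of these fluxes. On $\Sigma$ we have $v=0$ and $-\partial_1v\ge0$. By the mean value theorem for integrals, the left side equals
\[
 \int_\Sigma u\,(-\partial_1v)\,dx_2=u(x_*)\int_\Sigma(-\partial_1v)\,dx_2.
\]
Now apply Green's formula on $Y$ to $v$ and $\psi=\sin\omega x_1$. The horizontal sides cancel by periodicity, and $v$ vanishes on the vertical sides. Hence
\[
 2\sin(\omega/2)\int_\Sigma(-\partial_1v)\,dx_2=\int_Y(v\Delta\psi-\psi\Delta v)\,dx=\omega^2(\tau-1)\int_{\eta B}v\psi\,dx.
\]
The substitution $x=\eta y$ gives \eqref{eq:flux}.
\end{proof}

\subsection{The tuned contrast and the cone speed}

The next theorem is \cite[Theorem~6.6]{AFL}, under the weaker Assumption~\ref{ass:gap} and with $O(\varepsilon)$ in place of $o(1)$.

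\begin{theorem}\label{thm:dilute}
Under Assumption~\ref{ass:gap} there are $\eta_0,c_B>0$, depending only on $B$ and $\rho$, such that the following hold for $0<\eta<\eta_0$.
\begin{itemize}
\item[(a)] There is exactly one $\tau_*\in I_\eta$ at which $\lambda_A=\lambda_E$. If $\lambda_*=\omega_*^2$ is the common value, then
\[
 \tau_*=\frac{\Lambda_E\ell_\eta}{2\pi\eta^2}[1+O(\varepsilon)],\qquad
 \lambda_*=\frac{2\pi}{\ell_\eta}[1+O(\varepsilon)],\qquad
 \partial_\tau(\lambda_E-\lambda_A)\big|_{\tau_*}=-\frac{\lambda_*}{\tau_*}[1+O(\varepsilon)].
\]
\item[(b)] At $\tau=\tau_*$ the eigenvalue $\lambda_*=\lambda_2(0)=\lambda_3(0)=\lambda_4(0)$ has multiplicity exactly three, and $\Delta_*\ge c_B\lambda_*$.
\item[(c)] In a real orthonormal eigenbasis, \eqref{eq:normal} holds with $\gamma=\gamma_\eta>0$. The three bands are
\[
 \lambda_\pm(\alpha)=\lambda_*\pm\gamma_\eta|\alpha|+O_\eta(|\alpha|^2),\qquad\lambda_c(\alpha)=\lambda_*+O_\eta(|\alpha|^2).
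\]
The coupling and the cone speed satisfy
\begin{equation}\label{eq:speed}
 \gamma_\eta=\frac{(2\pi)^{3/2}d_B}{\sqrt{\Lambda_E}}\frac{\eta}{\sqrt{\ell_\eta}}[1+O(\varepsilon)],\qquad
 \frac{\gamma_\eta}{2\omega_*}=\frac{\pi d_B}{\sqrt{\Lambda_E}}\,\eta\,[1+O(\varepsilon)].
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: the two branches.} Apply Lemma~\ref{lem:shape} to $\cK_0=\mathbf e\otimes\mathbf e+(0\oplus\theta\cN)$. In the sector $A_1$ we have $\cK_0\mathbf e=\mathbf e$, and the other eigenvalues are at most $\theta/\Lambda_A\le(1+\rho)\Lambda_E/\Lambda_A<1$. In the sector $E_1$ the largest eigenvalue is $\theta/\Lambda_E$. It is simple, with eigenvector $(0,U_1)$, and its distance to the next one is a fixed positive multiple of $\theta$. By Lemmas~\ref{lem:weyl} and~\ref{lem:limit}, $\lambda_A$ and $\lambda_E$ are simple in their sectors for small $\eta$. With suitable signs for their normalized eigenfunctions $u_A,u_E$, we have, uniformly on $I_\eta$,
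\begin{equation}\label{eq:branches}
\begin{aligned}
 \kappa\lambda_A&=1+O(\varepsilon),&\qquad Ju_A&=(1,0)+O(\varepsilon),\\
 \kappa\lambda_E&=\Lambda_E/\theta+O(\varepsilon),&Ju_E&=(0,U_1)+O(\varepsilon).
\end{aligned}
\end{equation}

\textit{Step 2: exact tuning.} Both eigenvalues are continuous in $\tau$ by the min--max principle. Lemma~\ref{lem:simple} then shows that they are differentiable, with
\[
 -(\tau-1)\,\partial_\tau\log\lambda_M=(\tau-1)\int_{\eta B}u_M^2\,dx,\qquad M\in\{A,E\}.
\]
The right side is the squared norm of the second component of $Ju_M$. By \eqref{eq:branches},
\begin{equation}\label{eq:monotone}
 (\tau-1)\,\partial_\tau\log(\lambda_E/\lambda_A)=-1+O(\varepsilon).
\end{equation}
So $\lambda_E/\lambda_A$ decreases strictly on $I_\eta$, from $(1-\rho)^{-1}+O(\varepsilon)$ to $(1+\rho)^{-1}+O(\varepsilon)$. It equals one at exactly one point $\tau_*$, and there $\theta=\Lambda_E+O(\varepsilon)$. Together with \eqref{eq:branches} and \eqref{eq:monotone}, this proves (a). From now on $\tau=\tau_*$.

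\textit{Step 3: multiplicity and isolation.} Now $\cK$ is within $O(\varepsilon)$ of the fixed operator $\mathbf e\otimes\mathbf e+(0\oplus\Lambda_E\cN)$. By Lemma~\ref{lem:shape}, the four largest eigenvalues of the latter are $1,1,1,1-2c_B$ for some $c_B\in(0,1/2]$. The fourth eigenvalue of $\cK$ is therefore $1-2c_B+O(\varepsilon)$. On the other hand, $(\kappa\lambda_*)^{-1}=1+O(\varepsilon)$ has the three orthonormal eigenvectors $Ju_A,Ju_E,J\tilde u_E$. For small $\eta$ it follows that $\lambda_*$ is the smallest positive eigenvalue of $L(0)$, that its multiplicity is three, and that the next eigenvalue is at least $(1+c_B)\lambda_*$. The eigenvalue zero is simple, so (b) holds.

\textit{Step 4: the coupling.} The function $\operatorname{sgn}(x_1)|u_E|$ belongs to $H^1_\#(Y)$, has type $E_1$, and has the same Rayleigh quotient as $u_E$. Since $\lambda_E$ is the lowest eigenvalue in this sector and is simple, this function is $\pm u_E$. The sign is positive, because \eqref{eq:branches} gives
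\begin{equation}\label{eq:moment}
 \sqrt m\int_By_1u_E(\eta y)\,dy=\frac{2\pi d_B}{\Lambda_E}+O(\varepsilon)>0.
\end{equation}
Thus Lemma~\ref{lem:flux} applies to $u=u_A$ and $v=u_E$. In the basis $(u_A,-u_E,-\tilde u_E)$, Lemma~\ref{lem:coupling} gives \eqref{eq:normal}, with $\gamma_\eta$ equal to the left side of \eqref{eq:flux}.

On the strip $|x_1-1/2|<1/4$ of the torus we have $b=1$. By \eqref{eq:branches}, both $u_A-1$ and its Laplacian $-\lambda_*u_A$ are $O(\varepsilon)$ in $L^2$ of this strip. The interior $H^2$ estimate \cite[Ch.~9]{GT} and the Sobolev inequality give $u_A=1+O(\varepsilon)$ uniformly on $\Sigma$. Moreover, $\omega_*=O(\varepsilon)$, so
\[
 \frac{\sin(\omega_*\eta y_1)}{2\sin(\omega_*/2)}=\eta\,[y_1+O(\varepsilon^2)],\qquad y\in B.
\]
Insert these estimates and \eqref{eq:moment} in \eqref{eq:flux}. Since $\omega_*^2m=\theta\kappa\lambda_*=\Lambda_E+O(\varepsilon)$, we obtain
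\[
 \gamma_\eta=\omega_*^2\sqrt m\,\eta\,\frac{2\pi d_B}{\Lambda_E}[1+O(\varepsilon)]
 =2\omega_*\frac{\pi d_B}{\sqrt{\Lambda_E}}\,\eta\,[1+O(\varepsilon)].
\]
This proves \eqref{eq:speed} and $\gamma_\eta>0$. Proposition~\ref{prop:cone} gives the three bands.
\end{proof}

\begin{remark}
At the crossing $s\le1$, because $b\ge1$. Also $d\ge c_B$ and $\omega_*\asymp\ell_\eta^{-1/2}$. The first two coefficients in \eqref{eq:dynamics} are therefore $O(\delta\sqrt{\ell_\eta})$ and $O(\delta^2t\sqrt{\ell_\eta})$. This gives \cite[Corollary~6.8]{AFL}.
\end{remark}

\section{Concluding remarks}

In \eqref{eq:limit} the shape enters only through $\cN$. This explains why the leading crossing frequency does not depend on the shape, and why $B$ need not be connected or Lipschitz. The same formula identifies the threshold for the crossing. Lemmas~\ref{lem:shape}(a) and~\ref{lem:limit} do not use Assumption~\ref{ass:gap}, and they give
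\[
 (\kappa\lambda_A)^{-1}=\max\{1,\theta/\Lambda_A\}+O(\varepsilon),\qquad(\kappa\lambda_E)^{-1}=\theta/\Lambda_E+O(\varepsilon).
\]
If $\Lambda_A<\Lambda_E$, then $\lambda_A<\lambda_E$ throughout $I_\eta$ for small $\eta$, and the two branches do not meet there. The case $\Lambda_A=\Lambda_E$ would require the next term of the expansion.

We have not revisited the further results of \cite{AFL} on the Bloch eigenfunctions, the curvature of the central band and the effective permittivity and permeability. That paper also verifies its gap condition, and hence Assumption~\ref{ass:gap}, for disks and squares.

\end{document}
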